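\documentclass[12pt]{article}

\newcommand{\C}{\mathbf{C}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newtheorem{teo}{Theorem}

\begin{document}

\title{Aizenberg's multidimensional Bohr theorem\\
from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Aizenberg's theorem states that the second Bohr radius of a bounded
  complete $n$-circular domain, $n>1$, exceeds $1-\sqrt[n]{2/3}$. We
  prove it, strict inequality included, by multiplying the function by
  one explicit polynomial and applying Parseval's identity. We also
  show that this constant, known to be nearly optimal for the
  hypercone, is exactly the best one valid for all such domains.
\end{abstract}

\section{Preliminaries}
The subject begins with a theorem of H.~Bohr \cite{B}, whose sharp
constant is due to M.~Riesz, I.~Schur and F.~Wiener.
\begin{teo}[Bohr]
Let $f(z)=\sum_{k\ge0}c_kz^k$ map the unit disk into itself. Then
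$\sum_{k\ge0}|c_kz^k|<1$ for $|z|<1/3$, and no larger radius serves
for all such $f$.
\end{teo}

Let $D\subset\C^n$ be a bounded complete $n$-circular domain, that is,
a bounded union of open polydisks centered at $0$. The holomorphic
functions in $D$ are exactly the sums of power series
$f(z)=\sum_\alpha c_\alpha z^\alpha$ converging in $D$, and the
convergence is absolute. Put $|\alpha|=\alpha_1+\ldots+\alpha_n$,
$d_\alpha=\sup_D|z^\alpha|$ and
$$S_r(f)=\sum_\alpha\sup_{r\cdot D}|c_\alpha z^\alpha|
=\sum_\alpha|c_\alpha|\,d_\alpha\,r^{|\alpha|}.$$
The second Bohr radius $B_n(D)$ is the supremum of those $r$ for which
$$|f|<1\ \mbox{ in } D\quad\Longrightarrow\quad S_r(f)<1.\eqno{(1)}$$
It was introduced by L.~Aizenberg \cite{A}, whose main theorem
(Theorem~4 there) bounds it from below by
$$r_n=1-\sqrt[n]{2/3}.$$

The proofs in \cite{A} and \cite[Section~6]{Bo} follow Wiener's method,
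as adapted by H.~P.~Boas and D.~Khavinson \cite{BK}. One averages $f$
over roots of unity, composes the result with an automorphism of the
disk, finds the leading terms of the composition and applies Cauchy's
estimates. Another route, Landau's, goes through Carath\'eodory's
inequality for functions with positive real part (see \cite{AAD} and
\cite[Section~2]{Bo}). Estimating the coefficients one at a time in
either way gives $B_n(D)\ge r_n$. The theorem in \cite{A} asserts
$B_n(D)>r_n$, and for this one must show that the coefficients cannot
all be nearly extremal at once.

We get both facts from a single computation. The idea of treating
multiplication by $f$ as a contraction and retaining only two degrees
comes from the operator-theoretic work of V.~Paulsen, G.~Popescu and
D.~Singh \cite{PPS} and of Popescu \cite{P1,P2}, where it is followed
by a criterion for a block matrix to be contractive or positive. Here
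an explicit test polynomial replaces the operators and the criterion.

\section{Main Results}
The purpose of this note is a short proof of the following statement.
\begin{teo}[Aizenberg]
For every bounded complete $n$-circular domain $D$, the implication (1)
holds with $r=r_n$. If $n>1$, then
$$1-\sqrt[n]{\frac23}<B_n(D).\eqno{(2)}$$
\end{teo}

\paragraph{Remark 1.} The condition $n>1$ is not written in \cite{A},
but (2) requires it: for a disk both sides equal $1/3$, by Theorem~1.

\medskip
The other two theorems concern sharpness and play no part in the proof
of Theorem~2. Since $nr_n\to\log(3/2)=0.405\ldots$, the first one
\cite[Theorem~6]{A} says that little is lost for the hypercone
$D^\circ=\{z:|z_1|+\ldots+|z_n|<1\}$.
\begin{teo}[Aizenberg]
$B_n(D^\circ)<0.446663/n$.
\end{teo}

For suitable other domains the loss is arbitrarily small. As far as I
know, this is new.
\begin{teo}
For every $r>r_n$ there is a finite union $D$ of polydisks centered at
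$0$ with $B_n(D)\le r$.
\end{teo}

\paragraph{Corollary.} Over all bounded complete $n$-circular domains,
$$\inf_D B_n(D)=1-\sqrt[n]{\frac23},$$
and for $n>1$ the infimum is not attained.

\section{Proofs}
\paragraph{Proof of Theorem 2.}
Let $|f|<1$ in $D$ and fix $w\in D$. For $g=\sum b_\alpha z^\alpha$
holomorphic in $D$ put $\|g\|^2=\sum|b_\alpha w^\alpha|^2$. By
Parseval's identity this is the mean value of
$|g(e^{i\theta_1}w_1,\ldots,e^{i\theta_n}w_n)|^2$, so
$\|fg\|\le\|g\|$.

Let $P$ be the homogeneous part of $f$ of degree $k\ge1$, let
$s=\|P\|$, and take
$$g=s+\bar c_0P.$$
The parts of $fg$ of degrees $0$ and $k$ are $c_0s$ and
$(s+|c_0|^2)P$. Hence
$$|c_0|^2s^2+(s+|c_0|^2)^2s^2\le\|fg\|^2\le\|g\|^2=s^2+|c_0|^2s^2.$$
Thus $s=0$ or $s+|c_0|^2\le1$, and in either case
$$\sum_{|\alpha|=k}|c_\alpha w^\alpha|^2\le(1-|c_0|^2)^2.\eqno{(3)}$$
By continuity, (3) holds for all $w\in\overline D$. In particular the
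numbers $x_\alpha=|c_\alpha|d_\alpha/(1-|c_0|^2)$, $\alpha\ne0$, are at
most $1$, so for $0<r<1$
$$\sum_{\alpha\ne0}x_\alpha r^{|\alpha|}\le\frac1{(1-r)^n}-1.
\eqno{(4)}$$
The right side is $1/2$ at $r=r_n$. Whenever the left side is at most
$1/2$,
$$S_r(f)\le|c_0|+\frac12(1-|c_0|^2)=1-\frac12(1-|c_0|)^2<1.$$
This proves the first assertion.

For $n>1$ let $z^\beta=z_1z_2$ and $z^\gamma=z_1^2$. Choose
$w\in\overline D$ with $|w_1w_2|=d_\beta>0$, and put
$\delta=|w_1|^2/d_\gamma>0$. By (3),
$x_\beta^2+\delta^2x_\gamma^2\le1$, so one of $x_\beta,x_\gamma$ is at
most $(1+\delta^2)^{-1/2}=1-\eta$, where $\eta>0$ does not depend
on~$f$. We may therefore subtract $\eta r^2$ from the right side of
(4). It is then below $1/2$ at $r_n$, hence also at some $r>r_n$
independent of $f$. This proves (2).

\paragraph{Proof of Theorem 3.}
We begin with an observation valid for every $D$; it is a form of the
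passage from disk to half-plane in \cite{AAD}. If $h$ is holomorphic
in $D$, $h(0)=0$ and $\re h<A$, then
$$S_r(h)\le A\qquad\mbox{for } 0<r<B_n(D).\eqno{(5)}$$
Indeed, (1) applied to $e^{t(h-A)}$, $t>0$, gives
$S_r(e^{th}-1)<e^{tA}-1$. Divide by $t$ and let $t\to0$. The
coefficients of $(e^{th}-1)/t$ tend to those of $h$, and Fatou's lemma
gives (5).

We shall build $h$ from the function
$$\varphi(u)=1-\frac{1-u}{1+u}=2\sum_{k=1}^\infty(-1)^{k-1}u^k,$$
which satisfies $\re\varphi(u)<1$ for $|u|<1$. In $D^\circ$ take
$h=\varphi(z_1+\ldots+z_n)$, a limiting form of the example in
\cite{A}. If $|\alpha|=k\ge1$, evaluation at the boundary point
$\alpha/k$ shows that $d_\alpha\ge k^{-k}$. The coefficients of
$(z_1+\ldots+z_n)^k$ add up to $n^k$, so
$S_r(h)\ge2\sum_{k\ge1}(nr/k)^k$. By (5) with $A=1$, the number
$x=nB_n(D^\circ)$ satisfies $\sum_{k=1}^5(x/k)^k\le1/2$. But for
$x\ge0.446663$ this sum is at least
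$$0.446663+0.0498769+0.0033004+0.0001554+0.0000056>\frac12.$$

\paragraph{Proof of Theorem 4.}
We may assume $r_n<r<1$. Then $\sum_{\alpha\ne0}r^{|\alpha|}>1/2$.
Every $\alpha\ne0$ is uniquely of the form $k\gamma$, where $k\ge1$
and the components of $\gamma$ have greatest common divisor $1$. Hence
there are a finite set $F$ of such $\gamma$ and a number $A>1$ with
$$2\sum_{\gamma\in F}\sum_{k=1}^\infty r^{k|\gamma|}>A.\eqno{(6)}$$
Write $|\gamma|_2$ for the Euclidean length. For $T>0$ and
$\beta,\gamma\in F$ put
$$U_\beta=\{z:|z_j|<e^{T\beta_j/|\beta|_2},\ j=1,\ldots,n\},\qquad
m_\gamma(z)=e^{-T|\gamma|_2}z^\gamma,$$
and let $D=\bigcup_{\beta\in F}U_\beta$. If $\theta$ is the angle
between $\beta$ and $\gamma$, then
$$\sup_{U_\beta}|m_\gamma|=e^{-T|\gamma|_2(1-\cos\theta)}.$$
This equals $1$ for $\gamma=\beta$. For $\gamma\ne\beta$ it tends to
$0$ as $T\to\infty$, because distinct elements of $F$ are not
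proportional. In particular $\sup_D|m_\gamma|=1$, and $|m_\gamma|<1$
in the open set $D$. So the function
$$h=\sum_{\gamma\in F}\varphi(m_\gamma)$$
is holomorphic in $D$ and vanishes at $0$. On $U_\beta$ the term with
$\gamma=\beta$ has real part less than $1$, and the finitely many
other terms tend to $0$ uniformly. Thus $\re h<A$ in $D$ for large
$T$.

The monomials $m_\gamma^k$ have distinct exponents, and
$\sup_{r\cdot D}|m_\gamma^k|=r^{k|\gamma|}$. Therefore $S_r(h)$ is the
left side of (6), and (5) forces $B_n(D)\le r$.

\section{Final Remarks}
\paragraph{Remark 2.} Inequality (3) is due to Boas and Khavinson
\cite{BK}, and the summation (4) with the estimate after it is
Aizenberg's. What is simplified here is the derivation of (3). In
\cite{BK} Parseval's identity is applied after the averaging, the
conformal map and the expansion of the composite function, and that
scheme is still in use \cite{BSZ}. The polynomial $g$ removes those
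three steps, and no theorem on bounded functions of one variable is
needed in their place. For the weaker bound $B_n(D)\ge r_n$ alone,
Landau's route is about as short as ours. The advantage of the
computation above is that it controls a whole degree at once, and so
also yields (2), of which I know no earlier proof for general $D$.

\paragraph{Remark 3.} The gain $\eta$ in the proof of Theorem~2 depends
on the domain. The Corollary shows that this cannot be avoided.

\paragraph{Remark 4.} The proof of $s\le1-|c_0|^2$ used only that
$\|\cdot\|$ is the $L^2$-norm for a probability measure under which
homogeneous polynomials of different degrees are orthogonal. Taking
the mean over the circle $\{e^{i\theta}w\}$ instead of the torus, we
get $|P_k(w)|\le1-|c_0|^2$, $k\ge1$, for the homogeneous parts of a
function with $|f|<1$ in any complete circular domain $Q$. Hence
$\sum_{k\ge0}|P_k|<1$ in $\frac13\cdot Q$, which is the inequality of
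\cite[Theorem~8]{A}.

\end{document}
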